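# The Width-$w$ Non-adjacent Form for Trace One Bases: The Non-Minimality Conjecture and the Exact Worst Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$ be a root of $X^2\pm X+q$ with $q\ge2$, and take the minimal norm digit set modulo $\tau^w$. We prove that the width-$w$ non-adjacent form minimizes the Hamming weight only if $q=2$ and $w\in\{2,3\}$. This settles a conjecture which Krenn and Ziegler verified for $q\le500$. The proof is elementary and needs no computer. We also show that a number with an expansion of weight $k$ has a non-adjacent form of weight at most $2k-1$. For all but finitely many pairs $(q,w)$ with $w\geq3$, this bound is attained for every $k$. Finally, for all but finitely many pairs, no online algorithm computes minimal expansions.

# Part 1. The Groundwork

## 1. Introduction

Let $\tau$ be a non-real root of $X^2-pX+q$. With a redundant digit set, an element of $\mathbb Z[\tau]$ has many expansions $\sum\sigma_n\tau^n$. If $\tau$ represents the Frobenius endomorphism of an elliptic curve, each expansion gives a method for scalar multiplication, at a cost of about one curve addition per nonzero digit. The usual choice is the width-$w$ non-adjacent form ($w$-NAF) with digits of minimal norm, see Solinas [11]. It is natural to ask whether another expansion with the same digits can be cheaper.

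For base $2$ the answer is no, see for instance Muir and Stinson [10]. Heuberger and Krenn [7] reduced the general question to sums of two terms, and deduced that the $w$-NAF is minimal if $|p|\ge3$ and $w\ge4$.

The trace $p=\pm1$, which for $q=2$ belongs to the binary Koblitz curves, behaves differently. For $q=2$ and $w\in\{2,3\}$ the $w$-NAF is minimal, by Avanzi, Heuberger and Prodinger [1, 2]; see also Gordon [4]. For $q=2$ and $w\in\{4,5,6\}$, Heuberger [5] showed that it is not minimal, and that no online algorithm finds minimal expansions. Computations in [7] led to the conjecture that minimality fails for all remaining $(q,w)$.

The closest work is that of Krenn and Ziegler [8]. They proved the conjecture for $w\in\{2,3\}$, for $q\le500$, and for $w\ge w_q$, where $w_q=8.68\cdot10^{15}\log q\log\log q$ if $q\ge13$. They used linear forms in logarithms and extensive computation. For each $q>500$, the range $4\le w<w_q$ remained open.

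We prove the whole conjecture, and then determine how badly minimality fails.

## 2. Expansions, the Results and a Plan

Throughout, $q\ge2$ and $w\ge2$ are integers, $p\in\{-1,1\}$, $\tau$ is a root of $X^2-pX+q$, and $R=\mathbb Z[\tau]$. The digit set $\mathcal D$ consists of $0$ and an element of least modulus from each residue class modulo $\tau^w$ that is not divisible by $\tau$.

**Definition 2.1.** An *expansion* of $z\in R$ is a finite sum $z=\sum_{n\ge0}\sigma_n\tau^n$ with $\sigma_n\in\mathcal D$. Its *weight* is the number of nonzero digits. It is a *$w$-NAF* if any two nonzero digits are at least $w$ positions apart.

Every $z\in R$ has exactly one $w$-NAF [6]; we write $W(z)$ for its weight. We write $m(z)$ for the least weight of an expansion of $z$, and call expansions of that weight *minimal*.

**Theorem 2.2.** *We have $W(z)=m(z)$ for all $z\in R$ if and only if $q=2$ and $w\in\{2,3\}$.*

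The "if" part is the result of [1, 2, 4] quoted above. In all other cases, failure is typical.

**Corollary 2.3.** *Let $(q,w)\notin\{(2,2),(2,3)\}$. There is $\delta=\delta(q,w)>0$ such that $W(z)-m(z)\ge\delta\log N$ for all but $O_{q,w}(N^{2-\delta})$ elements $z\in R$ with $|z|\le N$.*

The worst case is measured by $M(k)=\max\{W(z):m(z)\le k\}$.

**Theorem 2.4.** *The following statements hold for all $k\ge1$.*

1. *We always have $M(k)\le2k-1$. If $(q,w)\notin\{(2,2),(2,3)\}$, then $M(k)\ge\lfloor3k/2\rfloor$.*
2. *Let $w=2$. Then $M(k)=2k-1$ for even $q\ge4$, and $M(k)=\lfloor3k/2\rfloor$ for odd $q\ge17$.*
3. *Let $w\ge3$. Outside a finite set of pairs $(q,w)$, independent of $k$, we have $M(k)=2k-1$.*

The least significant digit of the $w$-NAF depends only on $z$ modulo $\tau^w$. Our last theorem says that every rule of this kind fails, however far it looks ahead. It extends the phenomenon found in [5] from three pairs to all but finitely many.

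**Theorem 2.5.** *For all but finitely many pairs $(q,w)$ the following holds. For every $\ell$ there are $z\equiv z'\pmod{\tau^\ell}$ such that no minimal expansion of $z$ has the same least significant digit as a minimal expansion of $z'$.*

The exceptional sets in Theorems 2.4(3) and 2.5 can be bounded effectively, but we do not determine them.

Part 2 is elementary and contains everything needed for Theorem 2.2. Linear forms in logarithms enter in Part 3, and only for Theorems 2.4(3) and 2.5.

## 3. The Set-Up

We take $p=1$; this is justified after Lemma 3.1.

**The ring.** We have $\bar\tau=1-\tau=q/\tau$, so $\bar\tau\equiv1\pmod\tau$. An element $u+v\tau$ is divisible by $\tau$ exactly when $q\mid u$. Put $R'=R\setminus\tau R$.

**Traces.** The integers $T_n=\tau^n+\bar\tau^n$ satisfy $T_{n+1}=T_n-qT_{n-1}$, and $T_0,\dots,T_4$ are
$$2,\quad 1,\quad 1-2q,\quad 1-3q,\quad 1-4q+2q^2.$$
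For $n\ge1$ we have $T_n\equiv1\pmod q$. Hence $T_n\ne0$, and consecutive terms are coprime. Expanding the products gives
$$T_n^2-T_{n-1}T_{n+1}=(4q-1)q^{n-1},\qquad T_nT_{n-1}-T_{n+1}T_{n-2}=(4q-1)q^{n-2}.\tag{3.1}$$

**Linear forms.** Put $L_n(z)=2\operatorname{Re}(z\tau^{-n})$. Then
$$L_{n+1}(\tau z)=L_n(z),\qquad L_{n-1}=L_n-qL_{n+1},\qquad |L_n(z)|\le2q^{-n/2}|z|,\tag{3.2}$$
$$q^nL_n(u+v\tau)=uT_n+vqT_{n-1}\qquad(u,v\in\mathbb R).\tag{3.3}$$
For $r=u+v\tau\in R$, the numbers $L_0(r)=2u+v$ and $L_{-1}(r)$ are integers, and
$$(4q-1)v=2qL_1(r)-L_0(r)=L_0(r)-2L_{-1}(r).\tag{3.4}$$

**The Voronoi cell.** The Voronoi cell $V$ of $0$ in $R$ is the hexagon bounded by the bisectors between $0$ and $\pm1,\pm\tau,\pm\bar\tau$. Its vertices have modulus $q/\sqrt{4q-1}$, see [6, 8]. Thus $V$ is the unit ball of the norm
$$\|z\|=\max\{|L_0(z)|,\ |L_1(z)|,\ |L_{-1}(z)|/q\}.$$
We have $\|z\|\le2|z|$, and $\|r\|\ge2$ for nonzero $r\in R$. The identities $qL_2=L_1-L_0$, $q^2L_2=(1-q)L_0-L_{-1}$ and $q^2L_3=(1-q)L_1-L_0$ give
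$$\|z/\tau\|\le\|z\|,\qquad \|z/\tau^2\|\le\rho\|z\|,\qquad\text{where }\rho=\frac{2q-1}{q^2}\le\frac34.\tag{3.5}$$

**Sizes of digits.** Clearly $\mathcal D\subseteq\tau^wV$. The numbers $\mu_t=\max_{A\in\mathcal D}\|A\tau^{-t}\|$ are non-increasing in $t$, and
$$\mu_w\le1,\qquad\mu_{w+2}\le\rho,\qquad\mu_t\le c\,q^{(w-t)/2},\tag{3.6}$$
where $c=2q^{-w/2}\max_{A\in\mathcal D}|A|\le 2q/\sqrt{4q-1}$.

The next lemma includes the uniqueness of the digit set, which is also stated in [8].

**Lemma 3.1.** *Let $z\in R'$. Then $\|z\tau^{-w}\|\ne1$, and $z$ is a digit if and only if*
$$|L_w(z)|\le1,\qquad|L_{w+1}(z)|\le1,\qquad|L_{w-1}(z)|\le q.$$
*These inequalities hold for every complex $z$ with $L_w(z),L_{w+1}(z)\in[0,1]$.*

*Proof.* If $z$ lies on the boundary of $\tau^wV$, then $z\bar e\bar\tau^w+\bar ze\tau^w=|e|^2q^w$ for some $e\in\{\pm1,\pm\tau,\pm\bar\tau\}$. So $\tau^w\mid z\bar e\bar\tau^w$. Since $w\ge2$ and $\bar\tau\equiv1\pmod\tau$, this forces $\tau\mid z$, a contradiction. An interior point of $\tau^wV$ is the unique element of least modulus in its class. The last assertion follows from $L_{w-1}=L_w-qL_{w+1}$. ∎

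In particular $\mathcal D=-\mathcal D$. Replacing $\tau$ by $-\tau$ changes neither $R$ nor $\mathcal D$, and only negates the digits in odd positions. So all results carry over to $p=-1$.

# Part 2. The Elementary Part

## 4. Overview

We use the shape of counterexample found in [7, 8]. Call $\Delta\in R$ *admissible* if $B-D=\Delta\tau^{w-1}$ for some nonzero digits $B,D$. This property does not depend on the sign of $\Delta$.

**Lemma 4.1.** *Let $A$ be a nonzero digit, let $C\in R'\setminus\mathcal D$, and suppose that $\Delta=\tau C-A$ is admissible. Then some $z\in R$ has $m(z)\le2$ and $W(z)\ge3$.*

*Proof.* Take
$$z=B+A\tau^{w-1}=D+C\tau^w.\tag{4.1}$$
Then $W(z)=1+W(C)\ge3$. ∎

In [8], the point $\tau C$ is sought in a thin rectangle along an edge of $\tau^wV$, which is a Diophantine problem. We use the point symmetry of that edge instead. Because of it, any suitable step across the edge gives a counterexample, whichever way it crosses. It then suffices to find a path of such steps from one side to the other.

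## 5. Admissible Changes

**Lemma 5.1.** *Let $q^w\ge16$. Every rational integer $\Delta$ with $|\Delta|<q$ is admissible. Moreover, $1+j\tau^{w-1}$ is a digit for all integers $j$ with $|j|<q/2$, and, if $q$ is even, for at least one of $j=\pm q/2$.*

*Proof.* Put $z=1+j\tau^{w-1}$ and $\alpha=L_{w-1}(z)=2j+L_{w-1}(1)$. The form $L_w-L_{w-1}/(2q)$ vanishes at $\tau^{w-1}$. Its value at $z$ is therefore
$$\beta=\tfrac2q\operatorname{Re}\bigl(\tau^{1-w}(\bar\tau-\tfrac12)\bigr),\qquad|\beta|\le2q^{-w/2}\le\tfrac12.$$
We have $L_w(z)=\beta+\alpha/(2q)$ and $qL_{w+1}(z)=\beta-\alpha(1-\frac1{2q})$. So $z$ is a digit whenever $|\alpha|\le q$. This holds for $q$ consecutive values of $j$, which proves the first assertion. The second follows from $|L_{w-1}(1)|\le1$. ∎

For the change $\bar\tau$ we place $B$ and $D$ almost symmetrically about $0$, as is done in [8].

**Lemma 5.2.** *If $w\ge4$ and $q^{w-2}\ge16$, then $\bar\tau$ is admissible.*

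*Proof.* For even $q$ put $v=2$. For odd $q$ choose $v\in\{1,\bar\tau,\tau-2\}$ with $v\equiv\tau^{w-2}\pmod2$; these elements represent the nonzero classes of $R/2R=\mathbb F_4$. In both cases
$$B=\tfrac12(v+q\tau^{w-2}),\qquad D=\tfrac12(v-q\tau^{w-2})$$
lie in $R'$, and $B-D=\bar\tau\tau^{w-1}$.

We have $4|v|^2\le q^{w-2}$. For even $q$ this is the hypothesis. For odd $q$ and $w=4$ we have $v=\bar\tau$ and $q\ge5$. For odd $q$ and $w\ge5$ we use $4|v|^2\le4(q+2)\le q^3$.

Hence $L_w,L_{w+1},L_{w-1}$ are bounded in modulus at $v$ by $q^{-1},q^{-3/2},q^{-1/2}$. Their values at $q\tau^{w-2}$ are $q^{-1}-2$, $(1-3q)/q^2$ and $1$. By Lemma 3.1, $B$ and $D$ are digits. ∎

## 6. Crossing an Edge

Let $H$ be the line $L_{w+1}=1$, and let
$$\Pi=\{z\in\mathbb C:\ 0\le L_w(z)\le1,\ 0\le L_{w+1}(z)\le2\}.$$
This is a parallelogram with centre $\tau^{w+1}/2\in H$. We call $(A,C)\in R'\times R'$ a *crossing pair* if $A\in\Pi$ and the segment from $A$ to $\tau C$ meets $H$. Its *change* is $\tau C-A$.

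**Lemma 6.1.** *Let $(A,C)$ be a crossing pair. After possibly replacing it by $(\tau^{w+1}-A,\ \tau^w-C)$, which negates the change, $A$ is a digit and $C$ is not. If also $\tau C\in\Pi$, then $C-\tau^w$ is a nonzero digit.*

*Proof.* The reflection $z\mapsto\tau^{w+1}-z$ preserves $\Pi$ and exchanges the two sides of $H$. So we may assume
$$L_{w+1}(A)\le1\le L_{w+1}(\tau C)=L_w(C).$$
Lemma 3.1 gives the first assertion. If $\tau C\in\Pi$, then $L_w$ and $L_{w+1}$ take values in $[0,1]$ at $\tau^{w+1}-\tau C$. This point thus lies in $\tau^wV$, and by (3.5) so does $\tau^w-C$. ∎

**Proposition 6.2.** *If $w\ge4$ and $q^{w-2}\ge16$, there is a crossing pair with change $\pm1$, $\pm(q-1)$ or $\pm\bar\tau$.*

*Proof.* Choose $e\in\{1,\tau,\bar\tau\}$ with $\tau^w\equiv e\pmod2$. For even $q$ we have $e=\tau$. For odd $q$ we have $e=1,\tau,\bar\tau$ according as $w\equiv0,1,2\pmod3$.

*Case 1: $q$ is even or $w\not\equiv1\pmod3$.* The points $C_\pm=(\tau^w\pm e)/2$ lie in $R'$. For $e\ne\tau$ this holds because $2C_\pm\equiv\pm1\pmod\tau$. For even $q$ it holds because $(\tau^{w-1}\pm1)/2\notin R$. Put $A=(\tau^{w+1}+y)/2$, with $y$ taken from the table.

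| $e$ | $y$ | $y\bar y$ | $\tau C_+-A$ | $\tau C_--A$ |
|---|---|---|---|---|
| $1$ | $\tau-2$ | $q+2$ | $1$ | $\bar\tau$ |
| $\bar\tau$ | $q-2$ | $(q-2)^2$ | $1$ | $1-q$ |
| $\tau$ | $2-q-\tau$ | $q^2-2q+2$ | $-\bar\tau$ | $q-1$ |

The last two columns show that $A\in R'$. Since $|y|\le q$, the values of $L_w$ and $L_{w+1}$ at $A$ differ from those at the centre of $\Pi$ by at most $q^{1-w/2}\le\frac14$. Thus $A\in\Pi$.

The midpoint of $\tau C_+$ and $\tau C_-$ lies on $H$, so the path $\tau C_+,A,\tau C_-$ meets $H$. Therefore $(A,C_+)$ or $(A,C_-)$ is a crossing pair.

*Case 2: $q$ is odd and $w=3s+1$.* For real $h$ put
$$G_h=\tfrac12\tau^{w-1}+h,\qquad A_h=\tau^2G_h+1,\qquad C_h=\tau G_h+1.$$
If $h\in\frac12+\mathbb Z$, then $G_h\in R$, because $\tau^{w-1}\equiv1\pmod2$. In that case $A_h,C_h\in R'$. Moreover
$$\tau C_h-A_h=-\bar\tau,\qquad\tau C_h-A_{h+1}=q-1.$$
We have
$$L_{w+1}(A_h)=1+\frac{hq^2T_{w-1}+T_{w+1}}{q^{w+1}},\qquad L_w(A_h)=\frac12+\frac{hq^2T_{w-2}+T_w}{q^w}.$$
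So $A_{h^*}\in H$ for $h^*=-T_{w+1}/(q^2T_{w-1})$. For $|h-h^*|\le1$ we get $|L_{w+1}(A_h)-1|\le2q^{(1-w)/2}<1$ and, by (3.1),
$$\Bigl|L_w(A_h)-\frac12\Bigr|\le\frac{4q-1}{q^2|T_{w-1}|}+2q^{1-w/2}.\tag{6.1}$$

If $w=4$, then $q\ge5$ and $|T_3|=3q-1$. The right side of (6.1) is then at most $\frac{19}{350}+\frac25<\frac12$.

If $w\ge7$, then $|T_{w-1}|\ge4$. Otherwise both factors of the nonzero integer $T_{3s}=T_s(T_s^2-3q^s)$ would have modulus at most $3$. This would give $3q^s\le12$, although $s\ge2$. So the right side of (6.1) is at most $\frac{11}{36}+2\cdot3^{-5/2}<\frac12$.

Choose $h\in\frac12+\mathbb Z$ with $h\le h^*\le h+1$. Then $A_h,A_{h+1}\in\Pi$, and the path $A_h,\tau C_h,A_{h+1}$ meets $H$. So $(A_h,C_h)$ or $(A_{h+1},C_h)$ is a crossing pair. ∎

## 7. Small Parameters

The remaining pairs are covered by [8]. We give short examples, so that our proof does not depend on the computations there.

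**Proposition 7.1.** *The hypothesis of Lemma 4.1 can be met if $w\in\{2,3\}$ and $q\ge3$, and if $(q,w)\in\{(2,4),(2,5),(3,4)\}$.*

*Proof.* For $w=2$ and $q\ge4$, put $a=\lceil q/2\rceil$, $C=\tau-a$ (as in [8]) and $A=-1-(a-1)\tau$. By Lemma 5.1, $A$ is a digit and $\Delta=1-q$ is admissible. Also $C\in R'$ and $q^2L_2(C)=a(2q-1)+q>q^2$.

For $w=3$ and $q\ge4$, put $A=\tau C-\Delta$ with the following data.

| | odd $q\ge5$ | even $q\ge4$ |
|---|---|---|
| $C$ | $(\tau^3-1)/2$ | $(\tau^3-\tau+2)/2$ |
| $\Delta$ | $2$ | $q-1$ |
| $2q^3(L_3(C)-1)$ | $3q-1$ | $2q^2-7q+2$ |
| $2q^3(L_3(A)-\frac12)$ | $2q^2+11q-4$ | $q^2-6q+2$ |
| $2q^4(1-L_4(A))$ | $5q^2-15q+4$ | $2q^3-5q^2+8q-2$ |

Since $\tau^3=(1-q)\tau-q$, we have $A,C\in R'$. The table gives $L_3(C)>1$ and $L_3(A),L_4(A)\in[0,1]$. The change is admissible by Lemma 5.1.

Five pairs remain. Each row below satisfies (4.1), and the last two columns follow from (3.3). The row for $(3,3)$ is from [8].

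| $(q,w)$ | $A$ | $B$ | $D$ | $C$ | $\max_{z\in\{A,B,D\}}\lVert z\tau^{-w}\rVert$ | $\lvert L_w(C)\rvert$ |
|---|---|---|---|---|---|---|
| $(3,2)$ | $-1-\tau$ | $1-\tau$ | $1+\tau$ | $\tau-2$ | $8/9$ | $13/9$ |
| $(3,3)$ | $2-2\tau$ | $1+\tau$ | $1-2\tau$ | $-2-\tau$ | $23/27$ | $31/27$ |
| $(3,4)$ | $8-\tau$ | $1$ | $4+2\tau$ | $2-3\tau$ | $80/81$ | $86/81$ |
| $(2,4)$ | $\tau-3$ | $1$ | $-1-\tau$ | $2\tau-1$ | $31/32$ | $21/16$ |
| $(2,5)$ | $3\tau-1$ | $1$ | $3\tau-1$ | $3$ | $31/32$ | $33/32$ |

So in each row $A,B,D$ are digits and $C$ is not. ∎

## 8. Upper Bounds for the Weight

**Proposition 8.1.** *If $z$ has an expansion of weight $k\ge1$, then $W(z)\le2k-1$.*

*Proof.* For $(q,w)\in\{(2,2),(2,3)\}$ this follows from [1, 2, 4], so we exclude these pairs. We use induction on $k$, the case $k=1$ being trivial. After a shift, $z=\sum_{j=1}^kA_j\tau^{n_j}$ with nonzero digits $A_j$ and $0=n_1<\dots<n_k$.

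Let $i\le k$ be maximal such that $n_j<(2j-3)w$ for all $2\le j\le i$. Then $i=k$ or $n_{i+1}\ge(2i-1)w$. If $i=1$, then $W(z)=1+W(z-A_1)\le2k-2$.

Let $i\ge2$. Put $y=\sum_{j\le i}A_j\tau^{n_j}\in R'$, and let $E\tau^n$ be the leading term of its $w$-NAF. We claim that
$$n<(2i-1)w.\tag{8.1}$$
Granting this, $W(y)\le2i-1$, and $z'=E\tau^n+\sum_{j>i}A_j\tau^{n_j}$ is an expansion of weight $k-i+1<k$. The $w$-NAF of $z$ consists of the non-leading terms of that of $y$, followed by the $w$-NAF of $z'$. Hence
$$W(z)\le(2i-2)+2(k-i+1)-1=2k-1.$$

Suppose that (8.1) fails, and put $x=q^{-w/2}$. By (3.6),
$$\|y\tau^{-n}\|\le\mu_{(2i-1)w}+\sum_{l=1}^{i-1}\mu_{2lw+1}\le c\Bigl(x^{2i-2}+\frac1{\sqrt q}\sum_{l=1}^{i-1}x^{2l-1}\Bigr).$$
The last expression is largest for $i=2$. The $w$-NAF of $y$ gives $2\le\|E\|\le\|y\tau^{-n}\|+\sum_{j\ge1}\mu_{jw}$. Therefore
$$2\le\mu_w+\mu_{2w}+c\Bigl(\frac{x^2}{1-x}+x^2+\frac x{\sqrt q}\Bigr).\tag{8.2}$$
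The right side is at most
$$1+\frac{2q^{1-w/2}}{\sqrt{4q-1}}\Bigl(\frac1{1-x}+x+\frac1{\sqrt q}\Bigr).$$
This decreases in $q$ and in $w$, and it is less than $1.88$ at $(2,4)$, $(3,3)$ and $(5,2)$. Only the pairs $(4,2)$ and $(3,2)$ remain.

For $(4,2)$ we use $\mu_4\le\rho=\frac7{16}$. The right side of (8.2) is at most $1+\frac7{16}+\frac{13}{6\sqrt{15}}<1.997$.

For $(3,2)$ the nonzero digits are $\pm1$ and $\pm1\pm\tau$. So $c=\frac{2\sqrt5}3$, $\mu_2=\frac89$ and $\mu_4=\frac{31}{81}$, and the right side of (8.2) is less than $1.98$.

In every case (8.2) is false, which proves (8.1). ∎

**Proposition 8.2.** *If $w=2$ and $q\ge17$ is odd, then $W(z)\le\frac32m(z)$ for all $z\in R$.*

*Proof.* We first prove the following.

(∗) *If $A\in\mathcal D$, $j\in\mathbb Z$, $|j|<q/2$ and $C=(A+j)/\tau\in R$, then $C\in\tau^2V$.*

The integer $L_0(C)=L_1(A)+j/q$ has modulus at most $q$, and $|L_1(C)|=|L_2(A)+jL_2(1)|<2$. If $|L_2(C)|\le1$, then $|L_3(C)|\le3/q$ and we are done.

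Otherwise we may assume $L_2(C)>1$, by changing all signs. This means $L_1(C)>s$, where $s=q+L_0(C)\ge0$. So $s\in\{0,1\}$, and (3.4) gives $C=u+\tau$ for some integer $u$. As $s=q+2u+1$ is even, $s=0$ and $C=(\tau^2-\bar\tau)/2$. Then $L_3(A)=1-(\frac q2+j)L_3(1)>1$, a contradiction. This proves (∗).

Now convert an expansion $\sum\sigma_n\tau^n$ into the $2$-NAF, starting at $n=0$ with carry $\gamma=0$.

- *Short step.* If $\tau\mid\gamma+\sigma_n$, read $\sigma_n$, write $0$, and put $\gamma'=(\gamma+\sigma_n)/\tau$.
- *Long step.* Otherwise read $\sigma_n,\sigma_{n+1}$. Write the digit $D\equiv\gamma+\sigma_n+\sigma_{n+1}\tau\pmod{\tau^2}$ and a zero, and put $\gamma'=(\gamma+\sigma_n+\sigma_{n+1}\tau-D)/\tau^2$.

All carries lie in $K=\tau V+3V+3\tau^{-1}V$. Indeed $6\rho<1$, and by (3.5)
$$\tau^{-1}K\subseteq(1+3\rho)V+3\tau^{-1}V,\qquad\tau^{-2}K\subseteq\tau^{-1}V+6\rho V.$$

Put $\Phi(0)=0$ and $\Phi(\pm1)=1$. Put $\Phi=\frac32$ on the rest of $R\cap\tau^2V$, and $\Phi=2$ elsewhere. Suppose a step reads $\nu$ and writes $\nu'$ nonzero digits. By summation, it suffices to show
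$$\nu'+\Phi(\gamma')\le\tfrac32\nu+\Phi(\gamma).$$

In a short step with $\nu=0$ we have $\Phi(\gamma/\tau)\le\Phi(\gamma)$. In a short step with $\nu=1$ we have $\gamma\ne0$, so the right side is at least $\frac52$. In a long step with $\nu=2$ the right side is at least $3$.

Consider a long step with $\nu=0$, so that $\gamma\ne0$. If $\gamma\in\tau^2V$, then $\gamma'=0$. Otherwise $\Phi(\gamma)=2$ and $\gamma'\in\tau^{-1}V+(1+6\rho)V$. Then $|L_0(\gamma')|\le2$ by integrality, and $|L_1(\gamma')|\le1+7\rho<2-\frac3{2q}$. By (3.4), $\gamma'\in\{0,\pm1\}$.

Finally consider a long step with $\nu=1$. If $\gamma=0$, then $\gamma'=0$. If $\Phi(\gamma)\ge\frac32$, there is nothing to prove. If $\gamma=\pm1$, we need $\gamma'\in\tau^2V$. For $\sigma_{n+1}=0$ we have $\gamma'\in3V\subseteq\tau^2V$. For $\sigma_n=0$, choose an integer $j$ with $|j|<q/2$ and $\tau\mid\sigma_{n+1}+j$. Then $D=\gamma-j\tau$ by Lemma 5.1, so $\gamma'=(\sigma_{n+1}+j)/\tau$ and (∗) applies. ∎

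# Part 3. The Part with the Logarithms

## 9. Overview

Theorems 2.4(3) and 2.5 require counterexamples that can be chained together. For this we need more control over the change.

**Proposition 9.1.** *Let $q+w$ exceed a suitable effectively computable absolute constant.*

(a) *If $w\ge\log^2q$, there are nonzero digits $A,F$ and $j=\pm1$ with*
$$A+j=\tau(F+\tau^w).\tag{9.1}$$

(b) *If $3\le w<\log^2q$, the same holds with $j=\pm\lfloor q/2\rfloor$.*

(c) *If $2\le w<\log^2q$, there are nonzero digits $Y,X$ and $j=\pm1$ with $Y+j=X+\tau^w$ and $\frac15\le L_{w+1}(Y)\le\frac45$.*

Note that $w$ is large in (a), while $q$ is large in (b) and (c). We prove the proposition in Section 10, by studying where the horizontal rows of $R$ cross two edges of $\tau^wV$.

Like [8], we use Matveev's theorem [9]; see also [3, Theorem 9.4]. We need only the following special case. Let $\beta_1,\beta_2$ be elements of modulus $1$ of a quadratic field, let $n\ge2$, and suppose $\beta_1^n\beta_2\ne1$. Then
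$$\log|\beta_1^n\beta_2-1|\ge-c_0\,(1+h(\beta_1))(1+h(\beta_2))\log n.$$
Here $h$ is the absolute logarithmic height and $c_0$ is an effective absolute constant.

**Lemma 9.2.** *If $n\ge2$, $\alpha\in R$ and $0<|\alpha|<q^{n/2}$, then*
$$|\alpha\tau^n+\bar\alpha\bar\tau^n|\ge q^{\,n/2-O(\log(2|\alpha|)\log n)},$$
*with an effective absolute implied constant.*

*Proof.* The left side is nonzero. Otherwise $\tau+\bar\tau=1$ would give $\tau^n\mid\bar\alpha$, contrary to the size of $\alpha$. Apply Matveev's bound to $\beta_1=\tau/\bar\tau$ and $\beta_2=-\alpha/\bar\alpha$. Their heights are at most $\log q$ and $2\log|\alpha|$. ∎

## 10. Rows of the Lattice

*Proof of Proposition 9.1.* We begin with a reduction for (a) and (b), where we may assume $q^{w-2}\ge16$. For $b\in\mathbb Z$, the row $b\tau+\mathbb R$ meets $H$ in the point
$$Z_b=b\tau+q(f_b-b),\qquad f_b=\frac{q^w}{T_{w+1}}+b\vartheta,\qquad\vartheta=-\frac{qT_{w-1}}{T_{w+1}}.$$
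By (3.1), $L_w(Z_{b+1}-Z_b)=-(4q-1)/T_{w+1}$. So at least $\lfloor|T_{w+1}|/(8q)\rfloor$ consecutive rows satisfy $L_w(Z_b)\in[\frac14,\frac34]$. We call these rows *central*.

Let $J$ be an integer with $1\le J\le q/2$. Suppose that some central row satisfies
$$|f_b-f|\le J/q\quad\text{for an integer $f$ with }q\nmid f.\tag{10.1}$$
Then $C=b+(f-b)\bar\tau$ lies in $R'$, and $\tau C=Z_b+q(f-f_b)$. Choose $j=\pm J$ so that $Z_b$ lies on the segment from $\tau C$ to $A=\tau C-j\in R'$. Both endpoints are within $q/2$ of $Z_b$, so both lie in $\Pi$. Lemma 6.1 now gives (9.1) with $j=\pm J$. It therefore suffices to establish (10.1).

(a) Lemma 9.2 with $\alpha=1$ shows that there are at least $q^{w/2-O(\log w)}$ central rows, and that $|\vartheta|\le q^{O(\log w)}$. By Dirichlet's theorem there are integers $d,n$ with $1\le d\le q^2$ such that
$$\varepsilon=\frac{d\vartheta}q-n=-\frac{dT_{w-1}+nT_{w+1}}{T_{w+1}}$$
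satisfies $|\varepsilon|\le q^{-2}$. The numerator is the trace of $\alpha\tau^{w-1}$, where $\alpha=d+n\tau^2$. We have $0<|\alpha|\le q^{O(\log w)}<q^{(w-1)/2}$ for large $w$. Lemma 9.2 and $\log q\le\sqrt w$ give
$$|\varepsilon|\ge q^{-O(\sqrt w\log^2w)}.$$
So for large $w$ there are more than $d(|\varepsilon|^{-1}+2)$ central rows. Along every $d$-th row, $f_b$ moves around the whole circle $\mathbb R/q\mathbb Z$ in steps of length $q|\varepsilon|\le1/q$. It thus comes within $1/q$ of $1$, which is (10.1) with $J=1$.

(b) Define $\psi\in(0,\pi/2)$ by $\sin\psi=1/(2\sqrt q)$. Then $T_n=2q^{n/2}\cos(n\pi/2-n\psi)$. As $q\to\infty$ we have $w\psi\to0$, uniformly for $w<\log^2q$. So for $n\le w+1$,
$$|T_n|\sim2q^{n/2}\quad(n\text{ even}),\qquad|T_n|\sim nq^{(n-1)/2}\quad(n\text{ odd}).\tag{10.2}$$
Moreover
$$\vartheta=\frac{\cos((w-1)\psi)}{\cos((w+1)\psi)}=1+(1+o(1))\frac w{2q}\qquad(w\text{ odd}),$$
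$$\vartheta=\frac{\sin((w-1)\psi)}{\sin((w+1)\psi)}=1-(1+o(1))\frac2{w+1}\qquad(w\text{ even}).$$
For $w\ge3$ and large $q$, it follows that $1/q<|\vartheta-1|<\frac12$ and that there are five consecutive central rows.

At most two of the five values $f_b$ lie within $\frac12$ of $q\mathbb Z$, and if there are two, they are consecutive. So two consecutive values are farther than $\frac12$ from $q\mathbb Z$. These cannot both be within $1/(2q)$ of $\frac12+\mathbb Z$. One of them therefore satisfies (10.1) with $J=\lfloor q/2\rfloor$.

(c) The row $b\tau+\mathbb R$ meets the line $L_w=1$ at $t_b+b\tau$, where
$$\frac{t_b}q=\frac{q^{w-1}-bT_{w-1}}{T_w}.$$
By (3.1), $L_{w+1}(t_b+b\tau)$ changes by $(4q-1)/(qT_w)$ from one row to the next. So we can choose $\lfloor|T_w|/8\rfloor$ consecutive $b$ for which it lies in $[\frac14,\frac34]$.

Since $\gcd(T_{w-1},T_w)=1$, the corresponding numbers $t_b/q$ are distinct modulo $1$. Hence at most $2|T_w|/q+1$ of these $t_b$ lie within $1$ of $q\mathbb Z$. By (10.2) we have $|T_w|\ge q$, so for large $q$ one of them does not.

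The two adjacent lattice points enclosing this $t_b+b\tau$ then lie in $R'$. Call them $Y$ and $Y+j$, where $j=\pm1$ and $L_w(Y)\le1\le L_w(Y+j)$. For large $q$, both have $L_w=1+O(1/q)$ and $L_{w+1}\in[\frac15,\frac45]$. So $Y$ is a digit. The point $X=Y+j-\tau^w$ has $L_w(X)\in[-1,0]$ and $L_{w+1}(X)\in[0,\frac45]$. Thus $|L_{w-1}(X)|\le1+\frac45q\le q$, and $X$ is a digit too. ∎

## 11. Chains of Counterexamples

Consider identities
$$B+A\tau^{w-1}=D+F\tau^w+\tau^{2w}\tag{11.1}$$
with nonzero digits $A,B,D,F$.

**Lemma 11.1.** *Let $q^w\ge16$, and suppose that (9.1) holds with nonzero digits $A,F$ and an integer $j$ with $|j|\le q/2$. Then (11.1) holds with $B=\pm1$, and $M(k)\ge2k-1$ for all $k$.*

*Proof.* By Lemma 5.1, $D=B-j\tau^{w-1}$ is a digit for some $B=\pm1$. This gives (11.1). Put $\xi=B\tau^{2w}$ and $S=1+\xi+\dots+\xi^{k-2}$. Multiplying (11.1) by $BS$ and telescoping, we get
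$$1+BA\tau^{w-1}S=B(D+F\tau^w)S+\xi^{k-1}.$$
The left side is an expansion of weight $k$. The right side is a $w$-NAF of weight $2k-1$. ∎

*Proof of Theorem 2.5.* Let $q+w$ be large. By (3.6), $\eta=\sum_{l\ge2}\mu_{lw}$ is then as small as we wish.

Fix an identity (11.1). For $w\ge3$ one exists by Proposition 9.1 and Lemma 11.1. For $w=2$ use the example in Section 7. There $C=\tau^2+\lfloor q/2\rfloor$, and $\lfloor q/2\rfloor$ is a digit by (3.3).

By Proposition 9.1(a) or (c), there are also nonzero digits $Y,X$, a sign $j$ and $a\in\{0,1\}$ with
$$Y+j=\tau^a(X+\tau^w).$$
If $a=0$, then $q$ is large and $L_{w+1}(Y)\in[\frac15,\frac45]$. For $i\ge2$ put $N_i=2w+(i-2)(w+a)$, and define
$$P_2=B+A\tau^{w-1},\qquad P_{i+1}=P_i+j^{i+1}Y\tau^{N_i},$$
$$P_2'=D+F\tau^w,\qquad P'_{i+1}=P'_i+j^{i+1}X\tau^{N_i+a}.$$
Then $P_i$ and $P_i'$ are expansions of weight $i$, and $P_i-P_i'=j^i\tau^{N_i}$.

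Fix $k\ge2$ with $N_k\ge\ell$, and let $z\in\{P_k,P_k'\}$. Take any expansion of $z$. Let $0=n_0<n_1<\cdots$ be the positions of its nonzero terms, with $n_i=\infty$ once these are exhausted. Let $Q_i$ be the sum of the first $i$ terms. If $n_1\ge w$, the first digit is $D$, and so $n_1=w$. Thus $n_1\le w$ always.

*Claim. If $2\le i\le k$ and $n_i\ge N_i$, then $(Q_2,Q_i)$ equals $(P_2,P_i)$ or $(P_2',P_i')$.*

For $i<k$, the exact powers of $\tau$ dividing $z-P_i$ and $z-P_i'$ are $\tau^{N_i}$ and $\tau^{N_i+a}$. So the claim for such an $i$ implies $n_i\le N_i+a$.

Let $i=2$. If $n_1=w$, the first two digits are $D$ and $F$, so $Q_2=P_2'$. If $n_1<w$, put $r=(Q_2-P_2)\tau^{-2w}\in R$, so that $r+1=(Q_2-P_2')\tau^{-2w}$. Both $\|r\|$ and $\|r+1\|$ are at most $2+2\eta<3$, whence $-2\le L_0(r)\le0$. Also
$$|L_{-1}(r)|\le\|\tau r\|\le2\mu_w+2\mu_{2w-1}.$$
So the integer $|L_{-1}(r)|$ is at most $4$. For $q=2$ it is at most $2$, since $w$ is then large. By (3.4), $r$ is a rational integer. Thus $r\in\{0,-1\}$, as claimed.

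Assume the claim up to $i<k$, and let $n_{i+1}\ge N_{i+1}$. If $n_i\ge N_i$, then $Q_i$ is $P_i$ or $P_i'$, and $n_{i+1}\ge n_i+w$. The next digit is then determined modulo $\tau^w$, so $Q_{i+1}$ is $P_{i+1}$ or $P_{i+1}'$ accordingly.

It remains to exclude $n_i<N_i$. Put $N=N_i+w$. Counted from the top, the terms of $Q_i$ have positions at most $N-2w,N-3w,\dots$. So $\|Q_i\tau^{-N}\|\le\eta$, and the same holds for $P_i$ and $P_i'$.

- Suppose $a=1$. Divide $Q_{i+1},P_{i+1},P_{i+1}'$ by $\tau^{N+1}$. The three quotients are congruent modulo $R$, and the last two are distinct. The first has norm at most $\mu_{w+2}+\eta\le\frac34+\eta$, and the others have norm at most $1+\eta$. Hence $2\le\frac74+2\eta$, which is false.
- Suppose $a=0$. Then $r=(P_{i+1}-Q_{i+1})\tau^{-N}\in R$ has $|L_0(r)|\le2$, and $|L_1(r)|$ is within $\rho+2\eta$ of $[\frac15,\frac45]$. But (3.4) gives $|L_1(r)|\le\frac1q$ or $|L_1(r)|\ge2-\frac3{2q}$. This is impossible for large $q$.

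This proves the claim.

A minimal expansion of $z$ has $n_k=\infty$. So its first two terms sum to $P_2$ if $z=P_k$, and to $P_2'$ if $z=P_k'$. Suppose that minimal expansions of $P_k$ and $P_k'$ had the same first digit. Their second terms would be congruent modulo $\tau^{2w}$ and have positions at most $w$. They would therefore be equal, contrary to $P_2\ne P_2'$. ∎

## 12. Collecting the Results

*Proof of Theorem 2.2.* Minimality for $q=2$ and $w\in\{2,3\}$ is proved in [1, 2, 4]. Let $w\ge4$ and $q^{w-2}\ge16$. Proposition 6.2 gives a crossing pair, whose change is admissible by Lemmas 5.1 and 5.2. Lemmas 6.1 and 4.1 then give $z_0$ with $m(z_0)\le2$ and $W(z_0)\ge3$. For all other pairs, Proposition 7.1 gives such a $z_0$. ∎

*Proof of Corollary 2.3.* Take $z_0$ as in (4.1), and choose $\lambda$ so that its $w$-NAF uses only positions up to $\lambda-w$.

The $w$-NAF of $z$ is computed by repeatedly removing either one zero, or a nonzero digit followed by $w-1$ zeros. Group these steps into rounds, each ending as soon as it has removed at least $\lambda$ digits. Call a round successful if it starts from a number congruent to $z_0$ modulo $\tau^\lambda$. Such a round produces the $w$-NAF of $z_0$, which can be replaced by two nonzero digits. So $W(z)-m(z)$ is at least the number of successes.

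A prescribed sequence of steps removing $t$ digits corresponds to exactly one class modulo $\tau^t$. Hence, for $z$ uniform modulo $\tau^n$, the first $\lfloor n/(\lambda+w)\rfloor$ rounds succeed independently with probability $q^{-\lambda}$. By Chernoff's inequality there is $\kappa>0$ such that only $O(q^ne^{-\kappa n})$ classes have fewer than $\kappa n$ successes. Choose $n$ with $q^n\le N^2<q^{n+1}$. Each class has $O_q(1)$ elements of modulus at most $N$, and the result follows. ∎

*Proof of Theorem 2.4.* (1) The upper bound is Proposition 8.1. For the lower bound, add $\lfloor k/2\rfloor$ widely separated shifts of $z_0$, and one further isolated digit if $k$ is odd.

(2) For odd $q\ge17$, combine (1) with Proposition 8.2. For even $q\ge4$, equation (9.1) holds with
$$A=\tfrac12(\tau^3+\tau)=(1-\tfrac q2)\tau-\tfrac q2,\qquad F=\tfrac q2,\qquad j=-\tfrac q2.$$
Here $F$ is a digit by (3.3). So is $A$, because $L_2(A)=\frac12+\frac1{2q}$ and $L_3(A)=1-\frac{2q-1}{2q^2}$. Apply Lemma 11.1 and (1).

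(3) Combine Proposition 9.1(a) and (b), Lemma 11.1 and (1). ∎
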